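# Optimal Local Testing under Arbitrary Dependence by Exchanging Signal and Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** A local two-sample test examines many overlapping neighborhoods and reports those in which one density exceeds the other, while keeping the probability of any false report small. We determine, up to an additive constant, how large a local difference must be before it can be reported. For an arbitrary family of Gaussian contrasts, the minimax threshold among all procedures equals the Gaussian width of the family plus $O(1)$. The same holds for two-sample labels with weak signals and neighborhoods that are not too small, including random-walk neighborhoods on a given graph. For additive noise with an arbitrary joint law, every multiple testing procedure is matched by coordinatewise thresholding, up to a shift determined by the marginals. We also give a bootstrap scan that adapts to the signal. It screens hypotheses with marginal confidence bounds, uncorrected for multiplicity, yet controls the family-wise error under any dependence. Its threshold at each signal is within an additive constant of what any competitor needs at a nearby signal.

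## 1 Introduction

After learning that two samples differ, a scientist usually wants to know where. Answering this requires a separate decision for each of many overlapping regions. The basic theoretical question is how much sensitivity must be given up to make all of these decisions reliable at once.

Landa, Qu, Chang and Kluger [1] formalized the task as follows; see [2] for an earlier approach by regression. Points $x_1,\dots,x_n$ carry labels $z_i\in\{0,1\}$ recording whether they were drawn from $f_1$ or from $f_0$. Given the points, the labels are independent with means $p+s_i$, where $p$ is the class prior and $s_i$ has the sign of $f_1(x_i)-f_0(x_i)$. A neighborhood is a probability vector $w$ on the sample, and one wishes to certify that $\langle w,s\rangle>0$.

For neighborhoods generated by a random walk, they show that a Bonferroni scan succeeds once $\langle w,s\rangle/\|w\|_2$ is of order $\sqrt{\log n}$. They also exhibit a graph, a disjoint union of cliques, on which this order is necessary. This leaves open what is possible on the graph and the signal at hand, and whether a procedure other than a scan could do better.

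The literature on scan statistics does not settle these questions. Sharp results are available for particular geometries [3, 4, 5], with lower bounds obtained from testing the global null. That route cannot work in general, because the global null can be far easier to reject than the scan suggests [6].

The theory of multiple testing does not settle them either. The standard method under dependence compares each statistic with a quantile of the maximum of the noise, possibly in a step-down fashion [7, 8]. Lehmann, Romano and Shaffer [9] proved maximin properties of stepwise rules among *monotone* procedures, and noted that these properties fail without that restriction. Meinshausen, Maathuis and Bühlmann [10] compare with a single-step oracle under block dependence and sparsity. Optimal procedures can be computed in special models [11, 12]; see also [13]. Restricting the competitors is not obviously harmless, since correlations can be exploited to beat marginal statistics when signals are sparse [14].

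A separate issue is adaptation. Hypotheses that are clearly true or clearly false should not raise the critical value. The moment-selection methods of econometrics [15, 16, 17, 18] pursue this aim for clearly true hypotheses. With $N$ hypotheses, their high-dimensional versions screen by simultaneous confidence bounds, whose width can grow like $\sqrt{\log N}$. Screening at a fixed marginal level has been justified under independence or special forms of dependence [19, 20].

In this work we address both issues using one observation: an index selected by one copy of the noise sees a typical value in an independent copy. This is the idea behind the symmetrization lemma of Vapnik and Chervonenkis [21]. When the second copy is a bootstrap draw, it shows that marginal screening is always safe. When the second copy plays the role of the signal, it gives a matching lower bound. Our contributions are the following.

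1. **Testing procedure.** We give a bootstrap scan whose screening constant does not depend on $N$, and prove finite-sample validity under arbitrary dependence (Theorem 1).
2. **Optimality among all procedures.** For any additive noise law, no procedure improves on thresholding by more than a marginal shift (Theorem 2). No monotonicity, symmetry or sparsity is assumed.
3. **Sharp thresholds.** For Gaussian contrasts and for two-sample labels, we identify the minimax threshold of a given family up to an additive constant. We also show that our test is locally minimax, signal by signal, to the same accuracy (Theorem 3).
4. **Examples.** The gain over step-down and two-step methods can be an unbounded factor, as can the gap between local and global testing.

To our knowledge, results of this generality were not available for either the upper or the lower bound.

## 2 Problem formulation and main results

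### 2.1 Problem formulation

#### 2.1.1 Three models

A signal $s$ determines the law $P_s$ of the data and a vector of effects $\theta=\theta(s)\in\mathbb R^N$. We test the hypotheses $H_j:\theta_j\le0$, for $j=1,\dots,N$. In each model there is a natural vector of statistics $Y=\theta+Z$.

* **(L) Two-sample labels.** The data are independent labels $z_i\sim\mathrm{Bernoulli}(p+s_i)$. Given neighborhoods $w_1,\dots,w_N$, let $U$ be the matrix with rows $u_j=w_j/\|w_j\|_2$. Let $\sigma$ be a known number with $\operatorname{Var}(z_i)\le\sigma^2$ for all $i$; the choice $\sigma=1/2$ is always available. Set $\theta=Us/\sigma$ and $Y=U(z-p)/\sigma$.
* **(G) Gaussian contrasts.** The data vector has law $\mathcal N(s,I_n)$ with $s\in\mathbb R^n$. The rows $u_j$ of $U$ are arbitrary unit vectors, $\theta=Us$, and $Y$ is $U$ times the data vector.
* **(A) Additive noise.** The data are $Y=\theta+Z$, where $s=\theta\in\mathbb R^N$ and $Z$ has an arbitrary known law.

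#### 2.1.2 Hypothesis testing framework

Fix $\alpha,\beta\in(0,1/4]$. A *local test* $R$ is any measurable, possibly randomized, map from the data to subsets of $\{1,\dots,N\}$. It has *level $\alpha$* on a class of signals $\mathcal S$ if
$$P_s\{\theta_j(s)\le0\text{ for some }j\in R\}\le\alpha\qquad\text{for all }s\in\mathcal S.$$
Its *detection threshold* at $s$ is
$$\Gamma_R(s)=0\vee\max\big\{\theta_j(s):\ P_s\{j\in R\}<1-\beta\big\}.$$
Thus each effect larger than $\Gamma_R(s)$ is discovered with probability at least $1-\beta$. Empty maxima are $-\infty$ throughout.

In model (L), the alternative $H_1(w_j,\gamma)$ of [1] reads $\theta_j>\gamma/\sigma$. A level-$\alpha$ test with $\sigma\sup_s\Gamma_R(s)\le\gamma$ therefore has local risk at most $\alpha+\beta$ in their sense. That risk also gives credit for reporting a neighborhood close to $w_j$, whereas our lower bounds concern the rejection of $H_j$ itself.

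In models (G) and (A), the class $\mathcal S$ contains all signals. In model (L), validity needs no further condition, but for optimality we work in the following regime.

**Assumption 1.** Let $L=\log(nN)$ and $\delta=L^{-1/2}$. We take
$$\mathcal S=\{s:\|s\|_\infty\le2\delta\},\qquad \sigma^2=\min\{1/4,\ p(1-p)+2\delta\}.$$
Moreover, there is an orthogonal projection $\Pi$ on $\mathbb R^n$, with rows $\Pi_i$, such that
$$\|\Pi_i\|_2\le L^{-2}\ \text{ for all }i,\qquad \|u_j-\Pi u_j\|_2\le L^{-2}\ \text{ for all }j.$$

Restricting $\mathcal S$ strengthens the lower bounds. Competitors need only be valid for weak signals, and the hard instances cannot rely on noiseless labels. The condition on $\Pi$ holds whenever the neighborhoods are constant on the cells of a partition with at least $L^4$ points per cell, by averaging within cells. Section 5 verifies it for random walks.

### 2.2 Method and main results

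#### 2.2.1 Testing procedure

For a real random variable $F$, write $Q_b(F)=\inf\{c:\Pr\{F>c\}\le b\}$ for its upper $b$-quantile. An oracle that knew $\theta$ would calibrate the scan by a quantile of the largest null statistic,
$$M(\theta,Z)=0\vee\max_{j:\,\theta_j\le0}(\theta_j+Z_j).$$
We replace $Z$ by a simulated vector $G$, and $\theta$ by the observed statistics with a margin $q$:
$$\hat M(Y,G)=0\vee\max_{j:\,Y_j\le q}\big\{\min(Y_j+q,\,0)+G_j\big\}.\tag{1}$$

Fix $\eta\in(0,1)$, and put $a=(1-\eta)\alpha$ and $\omega=\eta^2\alpha$. Let $g\sim\mathcal N(0,I_n)$ be independent of the data. The remaining choices are as follows.

| Model | $G$ | $q$ | $\Delta$ |
|---|---|---|---|
| (A) | an independent copy of $Z$ | any $q\ge0$ satisfying (3) | $0$ |
| (G) | $Ug$ | $\sqrt{2\log(2/\omega)}$ | $0$ |
| (L) | $Ug$ | $\sigma^{-1}\sqrt{0.5\log(2/\omega)}$ | $\Delta_0+1+\sigma^{-1}\sqrt{2\log(1/a)}$ |

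Here, with $\kappa$ the largest entry of $U$,
$$\Delta_0=\inf_{b>0}\Big\{\frac{\log(N+1)}b+\frac b2\big(e^{b\kappa/\sigma}-1\big)\Big\}.\tag{2}$$
In all three models,
$$\Pr\{|Z_j|>q\}\le\omega\qquad\text{for each }j.\tag{3}$$
In model (L) this is Hoeffding's inequality. Note that (3) is a marginal condition, so $q$ does not grow with $N$.

> **Algorithm 1 (bootstrap scan with marginal screening).**
> 1. Compute the statistics $Y$.
> 2. With $Y$ held fixed, compute $\hat c(Y)=Q_{(1-\eta)a}\big(\hat M(Y,G)\big)$.
> 3. Return $\hat R=\{j\le N:\ Y_j>\hat c(Y)+\Delta\}$.

Our results refer to the exact quantile. In models (G) and (L), each Monte Carlo draw for it costs one product $Ug$. Since $\hat M\le0\vee\max_jG_j$, the value $\hat c$ never exceeds the positive part of the single-step critical value for $G$ at level $(1-\eta)^2\alpha$.

#### 2.2.2 Analysis and theoretical guarantees

**Theorem 1 (Validity).** *In each of the three models, $\hat R$ has level $\alpha$. In model (L) this holds for every family of neighborhoods and every signal obeying the variance bound. With $\sigma=1/2$, it holds for all signals.*

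The next result applies to every noise law and every procedure.

**Theorem 2 (Arbitrary noise).** *In model (A), let $R$ be any local test of level $\alpha$, and put $\alpha'=\alpha/(1-\beta-\omega)$.*

*(i) Suppose that $R$ rejects $H_j$ with probability at least $1-\beta$ whenever $\theta_j>\gamma_j$, for some numbers $\gamma_1,\dots,\gamma_N$. Then the thresholding rule $\{j:Y_j>\gamma_j+q\}$ has level $\alpha'$. It rejects $H_j$ with probability at least $1-\omega$ whenever $\theta_j>\gamma_j+2q$.*

*(ii) For every $y\in\mathbb R^N$, with probability at least $1-\alpha'$ over $G$,*
$$\Gamma_R(y+G-2q\mathbf 1)\ \ge\ \hat M(y,G)-3q.$$

Part (i) says that any allocation of sensitivity across locations and scales that can be achieved at all is essentially achieved by thresholding. Part (ii) says that the maxima simulated by Algorithm 1 are themselves lower bounds on the threshold of every competitor.

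In models (G) and (L) the effects are tied together by linear constraints, and in model (L) the noise depends on the signal. The conclusions nevertheless survive. From now on, $C$ denotes constants depending only on $\alpha,\beta,\eta$ and, in model (L), on $p$.

**Theorem 3 (Sharp thresholds).** *Consider model (G), or model (L) under Assumption 1 with $n\ge C$.*

*(i) **Power.** For every $s\in\mathcal S$, we have $\Gamma_{\hat R}(s)\le Q_{\beta/2}(\hat c(Y))+C$, where the quantile is taken under $P_s$.*

*(ii) **Local optimality.** Fix a signal $s$, with $\|s\|_\infty\le\delta$ in model (L), and draw data from $P_s$. There exist a number $\tau\in[1/2,1]$ determined by the data, and a signal $\tilde s$ determined by the data and $g$, with the following property. For all data outside an event of probability at most $\beta/4$, and every test $R$ of level $\alpha$ on $\mathcal S$,*
$$\tilde s\in\mathcal S,\qquad \|\theta(\tilde s)-Y-\tau Ug\|_\infty\le C,\qquad \Gamma_R(\tilde s)\ge\hat c(Y)-C\tag{4}$$
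*with conditional probability at least $1-2\alpha$.*

*(iii) **Minimax threshold.** With the infimum taken over all tests of level $\alpha$ on $\mathcal S$,*
$$\Big|\inf_R\ \sup_{s\in\mathcal S}\Gamma_R(s)\ -\ \mathbb E\max_{j\le N}\langle u_j,g\rangle\Big|\le C,$$
*and $\hat R$ attains the infimum up to $C$.*

Parts (i) and (ii) together give
$$\Gamma_{\hat R}(s)\le\Gamma_R(\tilde s)+C$$
with probability at least $\beta/8$, for every competitor $R$, even one designed with knowledge of $s$. By (4), the effects of $\tilde s$ differ from those of $s$ by at most two copies of the noise and a bounded error. Example 2 shows that a perturbation of this order is necessary. This is optimality in the local minimax sense, and we do not claim that $\hat R$ is admissible.

In the units of [1], part (iii) says that the optimal $\gamma$ for a given family is
$$\sigma\,\mathbb E\max_j\frac{\langle w_j,g\rangle}{\|w_j\|_2}+O(1).$$
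When $p=1/2$ we have $\sigma=1/2$, and the upper bound holds for all signals.

## 3 Method derivation and analysis

### 3.1 Preliminaries

We use three elementary properties of quantiles:
$$\Pr\{F>Q_b(F)\}\le b,\qquad \Pr\{F\ge Q_b(F)\}\ge b,\qquad \Pr\{F\ge c\}>b\ \Rightarrow\ Q_b(F)\ge c.$$

We also use the following standard inequalities; see [22]. If $F$ is a $1$-Lipschitz function of $g$, then $\operatorname{Var}F\le1$ and $\Pr\{|F-\mathbb EF|>t\}\le2e^{-t^2/2}$. This applies to any maximum of constants and variables of the form $m_j+\langle u_j,g\rangle$. For independent labels, Hoeffding's inequality gives
$$\Pr\{|\langle v,z-\mathbb Ez\rangle|>t\|v\|_2\}\le2e^{-2t^2}.$$
If $F$ is a convex $1$-Lipschitz function of independent variables in $[0,1]$, then $\Pr\{F>\mathbb EF+t\}\le e^{-t^2/2}$ [22, Theorem 6.10].

### 3.2 Validity and power of the procedure

We first record that the oracle can be calibrated with $G$.

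**Lemma 4.** *Let $c^*=Q_a(M(\theta,G))$. In each model, $\Pr\{M(\theta,Z)>c^*+\Delta\}\le a$. In model (L) under Assumption 1 with $n\ge2$, we also have $\Delta\le C$.*

In models (G) and (A) this is immediate, since $G$ and $Z$ have the same law. The proof for model (L) is in Appendix A.

*Proof of Theorem 1.* A false rejection requires either $M(\theta,Z)>c^*+\Delta$ or $\hat c<c^*$. Since $a+\eta\alpha=\alpha$, it suffices to show that $\Pr\{\hat c<c^*\}\le\eta\alpha$. We may assume $c^*>0$.

Let $\mathcal E=\{M(\theta,G)\ge c^*\}$, so that $\Pr(\mathcal E)\ge a$. Let $J$ be the first null index maximizing $\theta_j+G_j$. Both $\mathcal E$ and $J$ are functions of $G$, hence independent of $Z$. Define
$$\phi(Z)=\Pr\{|Z_J|>q\mid\mathcal E,Z\}.$$
By (3), $\mathbb E\phi(Z)\le\omega=\eta^2\alpha$. By Markov's inequality, $\phi(Z)<\eta$ with probability at least $1-\eta\alpha$.

If $|Z_J|\le q$, then $Y_J\le q$ and $\min(Y_J+q,0)\ge\theta_J$. In that case $\hat M(Y,G)\ge M(\theta,G)$. Consequently, whenever $\phi(Z)<\eta$,
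$$\Pr\{\hat M(Y,G)\ge c^*\mid Z\}\ge\Pr(\mathcal E)\,(1-\phi(Z))>(1-\eta)a,$$
which gives $\hat c\ge c^*$. ∎

The screening may thus mishandle a large number of null hypotheses. It only has to handle the one that attains the maximum in a fresh draw.

*Proof of Theorem 3(i).* Let $c=Q_{\beta/2}(\hat c(Y))$, and suppose that $\theta_j>c+\Delta+\sqrt{2/\beta}$. Then $j\notin\hat R$ forces $\hat c>c$ or $Z_j<-\sqrt{2/\beta}$. Each event has probability at most $\beta/2$, the second because $Z_j$ is centered with variance at most $1$. Finally, $\Delta\le C$ by Lemma 4. ∎

### 3.3 Problem impossibility and minimax threshold

All of our lower bounds come from one data set that has two explanations. Under the first, a certain hypothesis must be rejected. Under the second, that hypothesis is true.

**Lemma 5 (Exchange).** *Let $\tilde s,\tilde s'$ be random signals, $J$ a random index and $D$ random data. Suppose that $\tilde s$ and $J$ are measurable with respect to a $\sigma$-field $\mathcal A$. Suppose also that $D$ has law $P_{\tilde s}$ given $\mathcal A$, and law $P_{\tilde s'}$ given $\tilde s'$. Let $R$ have level $\alpha$ on $\mathcal S$, and let $\mathcal E=\{\Gamma_R(\tilde s)<\theta_J(\tilde s)\}$. Then*
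$$(1-\beta)\Pr(\mathcal E)\le\alpha+\Pr\{\tilde s'\notin\mathcal S\}+\Pr\big(\mathcal E\cap\{\theta_J(\tilde s')>0\}\big).$$

*Proof.* Condition on $\mathcal A$. The definition of $\Gamma_R$ shows that $\mathcal E\cap\{J\in R(D)\}$ has probability at least $(1-\beta)\Pr(\mathcal E)$. On this event, one of three things occurs: $\tilde s'\notin\mathcal S$; or $\theta_J(\tilde s')>0$; or $\tilde s'\in\mathcal S$ and $R(D)$ contains a hypothesis that is true for $\tilde s'$. Conditioning on $\tilde s'$ bounds the probability of the last case by $\alpha$. ∎

*Proof of Theorem 2.* Let $G$ and $Z$ be independent copies of the noise.

(i) Put $D=G+Z-q\mathbf 1$. Given $G$, these are data from the signal $G-q\mathbf 1$. So if $G_j>\gamma_j+q$, then $j\in R(D)$ with conditional probability at least $1-\beta$. By (3), we have both $j\in R(D)$ and $Z_j\le q$ with conditional probability at least $1-\beta-\omega$.

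Given $Z$, the same $D$ are data from the signal $Z-q\mathbf 1$, for which such a $j$ is a false discovery. Hence
$$(1-\beta-\omega)\Pr\{G_j>\gamma_j+q\text{ for some }j\}\le\alpha.$$
This is the claim about the level, since $Y_j\le Z_j$ for every null $j$. The claim about power follows from (3).

(ii) If no $j$ has $y_j\le q$, there is nothing to prove. Otherwise let $J$ attain the inner maximum in (1) with $Y=y$, and put
$$\tilde s=y+G-2q\mathbf 1,\qquad \tilde s'=y+Z-2q\mathbf 1,\qquad D=y+G+Z-2q\mathbf 1.$$
Then $\tilde s'_J\le Z_J-q$, which is positive with probability at most $\omega$ given $G$. Lemma 5 with $\mathcal A=\sigma(G)$ yields $(1-\beta)\Pr(\mathcal E)\le\alpha+\omega\Pr(\mathcal E)$, so $\Pr(\mathcal E)\le\alpha'$. Outside $\mathcal E$,
$$\Gamma_R(\tilde s)\ge0\vee(y_J+G_J-2q)\ge\hat M(y,G)-3q.\qquad∎$$

Two obstacles arise in the other models. First, the vector $q\mathbf 1$ need not be the effect of any signal. Second, Bernoulli noise cannot be added to a signal. We overcome both by reflecting a random signal through the center of its posterior distribution, as in the over-relaxation method of Monte Carlo simulation [23].

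**Proposition 6 (Reflection).** *Work in the setting of Theorem 3, with $G=Ug$ and $\varepsilon=\alpha/9$. There is a constant $0<K\le C$ with the following property. Let $s^1$ be a signal, with $\|s^1\|_\infty\le3\delta/2$ in model (L), and put $m=\theta(s^1)$. Let $\tau\in[1/2,1]$ and $\rho=(1-\tau^2)/(1+\tau^2)$. Then there are random signals $\tilde s,\tilde s'$ and data $D$ such that:*

*(a) $\tilde s$ is a function of $g$, the law of $D$ given $g$ is $P_{\tilde s}$, and $(\tilde s',D)$ has the same law as $(\tilde s,D)$.*

*(b) With probability at least $1-\varepsilon$, we have $\tilde s\in\mathcal S$ and $\|\theta(\tilde s)-m-\tau G\|_\infty\le K$.*

*(c) For every index $J=J(g)$, with probability at least $1-\varepsilon$ we have $\theta_J(\tilde s')\le m_J-\rho\tau G_J+K$.*

*Proof in model (G).* Let $g'$ be an independent copy of $g$. Put $\tilde s=s^1+\tau g$ and $D=\tilde s+g'$. Given $D$, the vector $\tau g$ is Gaussian with mean $\frac12(1-\rho)(D-s^1)$. Reflection through this mean preserves the joint law with $D$, and produces
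$$\tilde s'=s^1-\rho\tau g+(1-\rho)g'.$$
Given $g$, the variable $\langle u_J,g'\rangle$ is standard normal. All three claims follow with $K=\varepsilon^{-1/2}$. ∎

The proof in model (L) is in Appendix B. The term $-\rho\tau G_J$ in (c) supplies the missing downward shift at the one index where it is needed.

**Proposition 7.** *In the setting of Proposition 6, define*
$$B(m)=\mathbb E\Big[0\vee\max_{j:\,m_j\le q+1}(m_j+G_j)\Big].$$
*There is a choice of $\tau$, depending only on $m$, such that the following holds for every test $R$ of level $\alpha$ on $\mathcal S$. With probability at least $1-2\alpha$, the conclusion of (b) holds and $\Gamma_R(\tilde s)\ge B(m)-C$.*

*Proof.* Since $\Gamma_R\ge0$, we may assume that $B(m)$ exceeds any prescribed constant; otherwise take $\tau=1$. Split the indices with $m_j\le q+1$ into
$$A_1=\{j:m_j\le-K\},\qquad A_2=\{j:-K<m_j\le q+1\}.$$
Define $B_1,B_2$ like $B(m)$, with the maximum restricted to $A_1,A_2$. Both restricted maxima have variance at most $1$, so $\max(B_1,B_2)\ge B(m)-2$. Put $t=\varepsilon^{-1/2}$.

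*Case 1: $B_1\ge B(m)-2$.* Take $\tau=1$, so that $\rho=0$, and let $J$ maximize $m_j+G_j$ over $A_1$. We may assume $B_1>t$. By Chebyshev's inequality, $m_J+G_J\ge B_1-t$ with probability at least $1-\varepsilon$. On this event, (b) gives $\theta_J(\tilde s)\ge B_1-t-K$. Also, (c) gives $\theta_J(\tilde s')\le m_J+K\le0$.

*Case 2: $B_2\ge B(m)-2$.* Let $J$ maximize $G_j$ over $A_2$, and let $v=\mathbb EG_J\ge0$. Since $B_2\le q+1+\mathbb E(0\vee G_J)\le q+2+v$, we have $v\ge B(m)-q-4$.

Set $K'=4(K+q+1)$. We may assume $v\ge2\max(K',t)$, and we take $\tau=1-K'/v$. With probability at least $1-\varepsilon$, we have $G_J\ge v-t\ge v/2$. Because $\rho\ge1-\tau$ and $\tau\ge1/2$, it then follows that
$$\rho\tau G_J\ge K'/4=K+q+1.$$
On this event, (c) gives $\theta_J(\tilde s')\le0$, and (b) gives
$$\theta_J(\tilde s)\ge\tau(v-t)-2K\ge v-K'-t-2K.$$

In both cases $\Pr\{\theta_J(\tilde s')>0\}\le2\varepsilon$. By (a) and (b), $\Pr\{\tilde s'\notin\mathcal S\}\le\varepsilon$. Lemma 5 now shows that $\Gamma_R(\tilde s)\ge\theta_J(\tilde s)$ except with probability $\frac43(\alpha+3\varepsilon)$. The conclusion of (b) and the bound $\theta_J(\tilde s)\ge B(m)-C$ hold together except with probability $2\varepsilon$. The total failure probability is at most $\frac43\alpha+6\varepsilon=2\alpha$. ∎

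*Proof of Theorem 3(ii).* We construct from the data a signal $s^1$ whose effects $m=\theta(s^1)$ satisfy $\|m-Y\|_\infty\le1$.

In model (G), take $s^1$ to be the data vector, so that $m=Y$. In model (L), take $s^1=s+\Pi(z-\mathbb Ez)$. Then $Y-m=U(I-\Pi)(z-\mathbb Ez)/\sigma$. Apply Hoeffding's inequality with $t=\sqrt L$, together with Assumption 1. Outside an event of probability $2(n+N)e^{-2L}\le\beta/4$, we get
$$\|s^1-s\|_\infty\le L^{-3/2}\le\delta/2,\qquad \|Y-m\|_\infty\le L^{-3/2}/\sigma\le1.$$
On the exceptional event, define $\tau$ and $\tilde s$ arbitrarily.

Now $Y_j\le q$ implies $m_j\le q+1$, and $\min(Y_j+q,0)\le m_j+q+1$. Therefore
$$\hat M(Y,G)\le q+1+\Big(0\vee\max_{j:\,m_j\le q+1}(m_j+G_j)\Big).$$
Chebyshev's inequality gives $\hat c(Y)\le B(m)+C$. Applying Proposition 7 conditionally on the data yields (4). ∎

*Proof of Theorem 3(iii).* Since $\hat M\le0\vee\max_jG_j$, we always have $\hat c\le\mathbb E\max_jG_j+C$. The upper bound follows from Theorem 1 and part (i).

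For the lower bound, apply Proposition 7 with $s^1=0$, noting that $B(0)\ge\mathbb E\max_jG_j$. The event in that proposition has positive probability. Hence every level-$\alpha$ test has threshold at least $\mathbb E\max_jG_j-C$ at some signal in $\mathcal S$. ∎

## 4 Adapting to an unknown prior or noise law

Suppose that $p$ is unknown, and use $\sigma=1/2$. If we do not condition on the points, the labels are i.i.d. $\mathrm{Bernoulli}(p)$. Since $\|u_j\|_1\le\sqrt n$, replacing $p$ by the mean label changes every $Y_j$ by at most $b=\sqrt{2\log(2/\alpha)}$, with probability at least $1-\alpha$.

Run Algorithm 1 on the modified statistics with constants $(q+b,\Delta+b)$. On the event above, (1) shows that the output lies between the outputs of the known-$p$ tests with constants $(q+2b,\Delta+2b)$ and $(q,\Delta)$. The resulting test has unconditional level $2\alpha$, and only the constants have changed.

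Suppose next that the law of $Z$ is unknown, but (3) holds and a data-dependent bootstrap vector $\hat G$ is available. Assume that, with probability at least $1-r$, its conditional law is within $r$ of the law of $Z$ uniformly over rectangles, where $r<(1-\eta)a$. Guarantees of this form for high-dimensional sample means are given in [24].

Each set $\{x:\hat M(Y,x)\le c\}$ is a rectangle. So on that event, the quantile computed from $\hat G$ at level $(1-\eta)a-r$ is at least the value $\hat c(Y)$ computed from an independent copy of $Z$. By the proof of Theorem 1, the resulting test has level $\alpha+r$.

## 5 Construction of $\Pi$ for random-walk distributions

As in [1], let $W$ be a symmetric, stochastic, positive semidefinite matrix, and let $W_i^t$ be the $i$th row of $W^t$. The projection in Assumption 1 can be obtained from return probabilities alone.

**Proposition 8.** *Let the neighborhoods be any $N$ of the distributions $W_i^t$ with $t\ge t_0$. Put*
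$$k_1=\max_iW^{t_0}_{ii},\qquad k_2=\max_i\big(W^{t_0}_{ii}/W^{2t_0}_{ii}\big).$$
*If $k_1k_2\le L^{-8}$, then a projection as in Assumption 1 exists.*

*Proof.* Let $x=\sqrt{k_1/k_2}$. Let $\Pi$ project onto the eigenvectors of $W$ whose eigenvalues satisfy $\lambda^{t_0}\ge x$. Then $\Pi\preceq W^{t_0}/x$, so $\|\Pi_i\|_2^2=\Pi_{ii}\le\sqrt{k_1k_2}$. Also $(I-\Pi)W^{2t_0}\preceq xW^{t_0}$, so
$$\|(I-\Pi)W_i^{t_0}\|_2^2\le xW_{ii}^{t_0}\le\sqrt{k_1k_2}\,W_{ii}^{2t_0}=\sqrt{k_1k_2}\,\|W_i^{t_0}\|_2^2.$$
Every retained eigenvalue exceeds every discarded one. Hence $\|(I-\Pi)W_i^t\|_2/\|W_i^t\|_2$ is nonincreasing in $t$, and the bound persists for all $t\ge t_0$. ∎

The net of [1] has $N=O(n^2\log n)$ elements, so $L=O(\log n)$. Suppose that the return probabilities at times $t_0$ and $2t_0$ are all of order $1/k$. Then the condition holds once $k$ exceeds a constant multiple of $\log^8n$. We have not tried to optimize this exponent.

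## 6 Examples

All examples are in model (G), and $\ell=\sqrt{2\log N}$.

**Example 1 (an unbounded gain).** Take $U=I_N$ and let $\theta_1$ be arbitrary. Let half of the remaining effects equal $1.5\ell$ and the other half equal $-1.5\ell$.

With probability tending to one, the first group has $Y_j>q$ throughout and is screened out. The second group has $Y_j+q+G_j<0$ throughout, because $\max_j(Z_j+G_j)=(\sqrt2+o(1))\ell$ in probability. Hence $\hat c\le C$ with probability tending to one, and $\hat R$ discovers $H_1$ as soon as $\theta_1\ge C$.

The step-down method [8] keeps the true hypotheses in play unless it errs, so its critical value is $(1-o(1))\ell$. The two-step method [16] recenters at $\min(Y_j+(1+o(1))\ell,0)$. This leaves $N^{3/4-o(1)}$ true hypotheses centered at zero, so its critical value is at least $(\sqrt3/2-o(1))\ell$.

**Example 2 (the perturbation in Theorem 3 is necessary).** Take $U=I_N$, fix $c\in(0,1)$, and let $\gamma=(1+c)\ell/2$. Consider the signal with a single effect $\gamma$ at index $k$, and perturb it by $cG$. At the perturbed signal, the test that examines only $H_k$ has threshold $(c+o(1))\ell$.

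On the other hand, the uniform mixture over $k$ of the unperturbed laws converges to the global null in total variation [25]. So for large $N$, every level-$\alpha$ test has threshold $\gamma$ at one of these signals. Thus no test can match all competitors under perturbations smaller than one copy of the noise.

**Example 3 (local versus global).** Let the $u_j$ form a sufficiently fine net of the unit sphere in $\mathbb R^n$. By Theorem 3(iii), the minimax local threshold is $\sqrt n+O(1)$. The chi-square test rejects the global null as soon as one effect exceeds a constant multiple of $n^{1/4}$. Lower bounds obtained from global detection therefore cannot give Theorem 3.

## Appendix A. Proof of Lemma 4 in model (L)

We use the smooth interpolation familiar from universality results for spin glasses [26]. Write $Z=U\chi$ with $\chi=(z-\mathbb Ez)/\sigma$. For $b>0$, let
$$F(x)=\frac1b\log\Big(1+\sum_{j:\,\theta_j\le0}e^{b(\theta_j+\langle u_j,x\rangle)}\Big).$$
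Then $0\le F(x)-M(\theta,Ux)\le b^{-1}\log(N+1)$.

Regard the term $1$ as an extra index with $u_0=0$. Let $\nu_j$ be the probability weights proportional to the terms inside the logarithm, and let $\bar u_i=\sum_j\nu_ju_{ji}$. Then
$$\partial_i^2F=b\sum_j\nu_j(u_{ji}-\bar u_i)^2,\qquad \partial_i^3F=b^2\sum_j\nu_j(u_{ji}-\bar u_i)^3.$$
Since $\|u_j\|_2\le1$ and $0\le u_{ji}\le\kappa$, we obtain
$$\sum_i\partial_i^2F\le b,\qquad |\partial_i^3F|\le b\kappa\,\partial_i^2F.\tag{5}$$
By the second bound, changing $x_i$ by at most $1/\sigma$ multiplies $\partial_i^2F$ by at most $e^{b\kappa/\sigma}$.

The centered variable $\chi_i$ takes two values at distance $1/\sigma$, or is identically zero. For smooth $f$, the mean value theorem gives $\mathbb E[\chi_if(\chi_i)]=\operatorname{Var}(\chi_i)f'(\bar\chi)$ for some $\bar\chi$ between the two values.

Put $x_t=\sqrt t\,\chi+\sqrt{1-t}\,g$. Using $\operatorname{Var}(\chi_i)\le1$ for the first relation and Gaussian integration by parts for the second, we get
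$$\frac{\mathbb E[\chi_i\,\partial_iF(x_t)]}{\sqrt t}\le e^{b\kappa/\sigma}\,\mathbb E\,\partial_i^2F(x_t),\qquad \frac{\mathbb E[g_i\,\partial_iF(x_t)]}{\sqrt{1-t}}=\mathbb E\,\partial_i^2F(x_t).$$
Summing over $i$ and using (5),
$$\frac d{dt}\mathbb EF(x_t)\le\frac b2\big(e^{b\kappa/\sigma}-1\big).$$
Integrating over $t$ and optimizing over $b$ gives $\mathbb EM(\theta,Z)\le\mathbb EM(\theta,G)+\Delta_0$.

Since $a\le1/2$, the quantile $c^*$ is at least a median of $M(\theta,G)$. That variable has variance at most $1$, so $c^*\ge\mathbb EM(\theta,G)-1$. Next, $M(\theta,Z)$ is a convex $\sigma^{-1}$-Lipschitz function of $z$. It therefore exceeds its mean by more than $\sigma^{-1}\sqrt{2\log(1/a)}$ with probability at most $a$. These three bounds prove the first claim.

Under Assumption 1, $u_{ji}\le\|\Pi_i\|_2+\|u_j-\Pi u_j\|_2\le2L^{-2}$, and $\sigma^2\ge p(1-p)$. Taking $b=L$ in (2) gives $\Delta_0\le C$, and hence $\Delta\le C$. ∎

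## Appendix B. Proof of Proposition 6 in model (L)

We choose a prior whose posterior density is Gaussian on a suitable box, so that reflection is an exact symmetry there. This is the conjugate pairing of the Hubbard–Stratonovich transformation. To compare the prior itself with a Gaussian, we use the following result.

**Caffarelli's contraction theorem** ([27]; see [28] for this form). *Let $e^{-\Phi_1}$ and $e^{-\Phi_2}$ be probability densities on a Euclidean space. Suppose the potentials are $C^2$, with $\nabla^2\Phi_1\preceq c_1I$ and $\nabla^2\Phi_2\succeq c_2I$ for some $c_1,c_2>0$. Then the Brenier map from the first measure to the second is $\sqrt{c_1/c_2}$-Lipschitz.*

Recall that the Brenier map is the gradient of a convex function, and that its inverse is the Brenier map in the opposite direction. Throughout this appendix, $n$, and hence $L$, exceeds a sufficiently large constant.

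**Step 1: tilted labels.** Let $r=p+s^1$. For $z_i\sim\mathrm{Bernoulli}(r_i)$, define
$$\Lambda_i(x)=\log\mathbb E\,e^{x(z_i-r_i)/\sigma}.$$
Exponential tilting by $x$ changes the mean of $z_i$ to $r_i(x)=r_i+\sigma\Lambda_i'(x)$, and $\Lambda_i''(x)=r_i(x)(1-r_i(x))/\sigma^2$. In particular, $|r_i(x)-r_i|\le|x|/(4\sigma)$. For $|x|\le2\sigma\delta$, it follows that
$$|r_i(x)-p|\le2\delta,\qquad 1-d\le\Lambda_i''(x)\le1,\qquad\text{where }d=4\delta/\sigma^2\le\tfrac12.$$

Let $\tilde\Lambda_i$ be the $C^2$ function that agrees with $\Lambda_i$ on this interval and is quadratic on each side of it. Then $1-d\le\tilde\Lambda_i''\le1$ everywhere, and $\tilde\Lambda_i(0)=\tilde\Lambda_i'(0)=0$. For vectors, write $\Lambda(x)=\sum_i\Lambda_i(x_i)$ and $\tilde\Lambda(x)=\sum_i\tilde\Lambda_i(x_i)$.

**Step 2: a centered prior.** Let $V$ be the range of $\Pi$, and let $\lambda=1+\tau^{-2}\ge2$. Consider
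$$\Psi(h)=\log\int_V\exp\Big(\tilde\Lambda(h+\xi)-\frac\lambda2\|\xi\|_2^2\Big)\,d\xi,\qquad h\in\mathbb R^n.$$
This function is finite and differentiable. It tends to infinity with $\|h\|_2$, because $\tilde\Lambda(x)\ge\|x\|_2^2/4$. Fix a minimizer $h$, and let $\pi$ be the probability measure on $V$ with density proportional to the integrand.

Put $\zeta(\xi)=\nabla\tilde\Lambda(h+\xi)$. The equation $\nabla\Psi(h)=0$ says that $\mathbb E_\pi\zeta=0$. Integration by parts on $V$ gives $\mathbb E_\pi[\Pi\zeta-\lambda\xi]=0$. Hence $\mathbb E_\pi\xi=0$ as well.

**Step 3: comparison with a Gaussian.** The potential of $\pi$ has Hessian between $\tau^{-2}I$ and $(\tau^{-2}+d)I$ on $V$. Let $T$ be the Brenier map from the standard Gaussian on $V$ to $\pi$. By Caffarelli's theorem in both directions, the Jacobian of $T$ is almost everywhere symmetric, with eigenvalues in
$$\big[(\tau^{-2}+d)^{-1/2},\ \tau\big]\subset[\tau-d,\ \tau].$$

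Set $\xi=T(\Pi g)$ and $\zeta=\zeta(\xi)$. As functions of $g$, the vectors $\xi$ and $\zeta$ are centered and $1$-Lipschitz. The vectors $\xi-\tau\Pi g$ and $\zeta-\xi$ are centered and $d$-Lipschitz.

Note that $2d\sqrt L=8/\sigma^2$ and $\xi_i=\langle\Pi_i,\xi\rangle$. By Gaussian concentration and a union bound, the following hold for all $i$ and $j$, except with probability $12e^{-L}$:
$$|\langle u_j,\xi-\tau\Pi g\rangle|,\quad |\langle u_j,\zeta-\xi\rangle|,\quad |\langle\Pi u_j,\zeta-\xi\rangle|\ \le\ 8/\sigma^2,\tag{6}$$
$$|\langle u_j-\Pi u_j,g\rangle|,\quad |\xi_i|,\quad |(\Pi\zeta)_i|\ \le\ 2L^{-3/2}.\tag{7}$$

We also need a bound on $h$. Since $\mathbb E\,\tilde\Lambda_i'(h_i+\xi_i)=0$ and $\tilde\Lambda_i'$ is $1$-Lipschitz,
$$|h_i|/2\le|\tilde\Lambda_i'(h_i)|\le\mathbb E|\xi_i|\le L^{-2}.$$
Hence (7) places $\xi$ in the box
$$\mathcal K=\{\xi\in V:\ \|h+\xi\|_\infty\le2\sigma\delta\}.$$

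Define $S(\xi)=s^1+\sigma\nabla\Lambda(h+\xi)$, which is the signal of the tilted labels, and let $\tilde s=S(\xi)$. For $\xi\in\mathcal K$, we have $S(\xi)\in\mathcal S$ and $\theta(S(\xi))=m+U\zeta(\xi)$. Together with (6) and (7), this proves (b).

**Step 4: reflection.** Given $g$, draw labels $D$ from $P_{\tilde s}$, and put $y=(D-r)/\sigma$. Then
$$P_{S(\xi)}(D)=P_{s^1}(D)\exp\big(\langle h+\xi,y\rangle-\Lambda(h+\xi)\big).$$
For $\xi\in\mathcal K$, the term $\Lambda$ cancels the term $\tilde\Lambda$ in the prior. So on $\mathcal K$ the joint density of $(\xi,D)$ is proportional to
$$P_{s^1}(D)\,e^{\langle h,y\rangle}\exp\Big(\langle\xi,\Pi y\rangle-\frac\lambda2\|\xi\|_2^2\Big).$$
For fixed $D$, this expression is invariant under the reflection
$$\xi\mapsto\xi^*=\frac2\lambda\Pi y-\xi=(1-\rho)\Pi y-\xi.$$

Let $\xi'=\xi^*$ if both $\xi$ and $\xi^*$ lie in $\mathcal K$, and let $\xi'=\xi$ otherwise. For each $D$, this map is an involution that preserves Lebesgue measure and the joint density. Thus $(\xi',D)$ has the same law as $(\xi,D)$. Setting $\tilde s'=S(\xi')$ proves (a).

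**Step 5: the reflected effect.** Let $\chi=(D-p-\tilde s)/\sigma$. When $\xi\in\mathcal K$, we have $y=\zeta+\chi$. Given such a value of $g$, the coordinates of $\chi$ are independent and centered, with variance at most $1$.

Hoeffding's inequality gives $\|\Pi\chi\|_\infty\le L^{-3/2}/\sigma$, except with probability $2e^{-L}$. With (7), this gives $\|h+\xi^*\|_\infty\le CL^{-3/2}\le2\sigma\delta$. Hence $\xi'=\xi^*\in\mathcal K$, and
$$\langle u_J,\xi'\rangle=-\rho\langle u_J,\xi\rangle+(1-\rho)\langle\Pi u_J,\zeta-\xi\rangle+(1-\rho)\langle\Pi u_J,\chi\rangle.$$

By (6) and (7), the first term is within $C$ of $-\rho\tau G_J$, and the second is at most $C$. Since $J$ is a function of $g$, Chebyshev's inequality bounds the third term by $\sqrt{2/\varepsilon}$, except with probability $\varepsilon/2$.

Finally, $\xi'$ has law $\pi$. By (6), $|\langle u_j,\zeta(\xi')-\xi'\rangle|\le8/\sigma^2$ for all $j$ simultaneously, except with probability $12e^{-L}$. We conclude that
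$$\theta_J(\tilde s')=m_J+\langle u_J,\zeta(\xi')\rangle\le m_J-\rho\tau G_J+C,$$
except with probability $\varepsilon/2+26e^{-L}\le\varepsilon$. This proves (c). ∎
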